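\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title{Backward Orbits of Critical Points over Number Fields}
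\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juul determined the Galois group of $f'\circ f^n$ for the generic polynomial $f$ of degree $d$. For every even $d$ we construct polynomials over number fields for which this group equals the generic one for all $n$ at once. For every odd $d$ we do the same over a field containing the critical points. We also show that, outside a single thin set, all coefficients but the constant term can be specialized without changing any of these groups. The polynomials we construct have a finite $\fp$-adic attracting periodic point only for a set of primes $\fp$ of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\geq 2$ over a field $F$ of characteristic $0$, and put
\[G_n(f/F)=\Gal\left(F\left((f'\circ f^n)^{-1}(0)\right)/F\right).\]
This group permutes the $n$-th preimages of the critical points of $f$. It embeds in the wreath product $S_{d-1}[[S_d]^n]$, and in $\prod_{d-1}[S_d]^n$ if the critical points lie in $F$. Juul \cite[Theorem 1.1, Proposition 1.2]{Juul} proved that both bounds are attained when $f$ is monic and its other $d$ coefficients are independent transcendentals over a number field. For any one value of $n$, Hilbert's irreducibility theorem then gives examples over the number field itself \cite[Corollaries 4.5, 4.6]{Juul}. The excluded set depends on $n$, so this does not give a polynomial that works for every $n$. Our main result is that such polynomials exist.

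\begin{theorem}\label{thm:main}
For each $d\geq 2$ there is a constant $D$ with the following property. For every number field $K$ there are infinitely many pairwise non-conjugate monic polynomials $f\in\bar K[x]$ of degree $d$ such that:
\begin{enumerate}[(a)]
\item the coefficients and critical points of $f$ lie in an extension $L/K$ of degree at most $D$, and
\[G_n(f/L)\cong \prod_{d-1}[S_d]^n\quad\text{for all } n\geq 0;\]
\item if $d$ is even, then $f$ is defined over a field $L_0$ with $K\subseteq L_0\subseteq L$, and
\[G_n(f/L_0)\cong S_{d-1}[[S_d]^n]\quad\text{for all } n\geq 0.\]
\end{enumerate}
\end{theorem}

Galois groups can only shrink under specialization, so part (a) implies Juul's theorem in every degree. If one transcendental is kept, then no extension of $K$ and no condition on the parity of $d$ is needed, and almost every choice of the other coefficients works.

\begin{theorem}\label{thm:oneparameter}
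Let $K$ be a number field, $d\geq 3$, and $t$ a transcendental. For all $(s_1,\dots,s_{d-1})\in K^{d-1}$ outside a thin set, the polynomial $f=x^d+s_1x^{d-1}+\dots+s_{d-1}x+t$ satisfies $G_n(f/K(t))\cong S_{d-1}[[S_d]^n]$ for all $n\geq 0$.
\end{theorem}

Given $\epsilon>0$, Juul finds polynomials that have a finite $\fp$-adic attracting periodic point only for a set of primes of density less than $\epsilon$ \cite[Theorem 1.3]{Juul}. Control of all levels removes the $\epsilon$.

\begin{corollary}\label{cor:attracting}
Let $f$ and $L$ be as in Theorem \ref{thm:main}. The set of primes $\fp$ of $L$ for which $f$ has a finite attracting periodic point in $\bar L_\fp$ has density zero.
\end{corollary}

The statement one would most like to have is the following analogue of Odoni's conjecture \cite{Odoni}.

\begin{conjecture}\label{conj}
For every number field $K$ and every $d\geq 2$ there is a monic $f\in K[x]$ of degree $d$ with $G_n(f/K)\cong S_{d-1}[[S_d]^n]$ for all $n$.
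\end{conjecture}

Theorem \ref{thm:main} falls short of this in two ways. It needs an extension of $K$ of bounded degree, and for odd $d$ it gives a subgroup of index $(d-1)!$. We also note that our examples lie on a curve in moduli space, so we do not obtain a Zariski dense set of them when $d\geq 3$.

For $d=2$ and $K=\bQ$, Conjecture \ref{conj} is a theorem of Stoll \cite{Stoll}; see also \cite{Stoll2}, and see \cite{HJ} for quadratic polynomials over $\bQ(t)$. We know of no earlier example over a number field with $d\geq 3$. Odoni's conjecture itself concerns the preimages of one freely chosen point. It was proved over number fields in work of Looper \cite{Looper}, Benedetto and Juul \cite{BJ}, Kadets \cite{Kadets}, and Specter \cite{Specter}. Those constructions rely on a critical point of high multiplicity, which leaves only one or two critical orbits to control. Here all critical points must be simple, and they are also the base points. The interaction between different critical orbits is a known obstacle \cite{Jones}. Bridy and Tucker \cite{BT} overcome it for cubics, with one or several base points, but over number fields their finite index theorems assume the $abc$ conjecture and Vojta's conjecture.

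We avoid this interaction by making all the critical orbits merge. Colliding critical points were studied for cubics in \cite{BDN}. Recently Juul \cite{Juul2} showed that, for a transcendental base point, a simultaneous collision of all critical points leaves the group maximal when $d$ is even and forces infinite index when $d$ is odd. The same parity is responsible for the difference between (a) and (b).

With one critical orbit left, we need for each $n$ a prime modulo which a given critical point $b$ has exact period $n$, and which divides $f^n(b)-b$ to an odd power. We obtain these primes from Hilbert reciprocity, by counting modulo $2$ certain parameters of period $n$ on a real arc. The auxiliary functions in the count adapt the moduli used by Stoll \cite{Stoll}. The passage from ramified primes to symmetric groups follows the pattern of \cite{Looper,BJ,Juul}.

Section \ref{section:arboreal} gives a criterion for maximality, and Section \ref{section:preliminaries} collects the arithmetic tools. In Section \ref{section:curve} we study the curve of polynomials from which the examples are taken. Theorems \ref{thm:main} and \ref{thm:oneparameter} are proved in Sections \ref{section:proof} and \ref{section:oneparameter}, and Corollary \ref{cor:attracting} in Section \ref{section:application}.

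\section{Arboreal Galois Representation}\label{section:arboreal}

The \emph{forward orbit} of $x$ is the set $\{f^j(x):j\geq 1\}$. Assume that the critical points of $f$ are simple and that none of them lies in the forward orbit of a critical point. Equivalently, every $f'\circ f^n$ is separable. For a critical point $b$, we call the elements of $f^{-n}(b)$ the \emph{nodes of height $n$ above $b$}. The \emph{children} of a node $\gamma$ are the $d$ roots of $f-\gamma$. This defines $d-1$ regular trees on which the Galois group acts.

Suppose the critical points lie in $F$. Let $F_n$ be the splitting field of $f'\circ f^n$ and let $H_n=\Gal(F_n/F_{n-1})$. Then $H_n$ is a subgroup of a product of copies of $S_d$, one for each node of height $n-1$. We call $\tau\in H_n$ \emph{elementary above $b$} if its nontrivial components are transpositions and they occur either
\begin{itemize}
\item at a single node above $b$, or
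\item when $d$ is even, at exactly $d-1$ of the children of one node above $b$.
\end{itemize}

\begin{proposition}\label{prop:criterion}
Suppose that for every critical point $b$ and every $n\geq 1$:
\begin{enumerate}[(i)]
\item $f-\gamma$ is irreducible over $F(\gamma)$ for some $\gamma\in f^{-(n-1)}(b)$;
\item if $d\geq 4$, then for some $\gamma\in f^{-(n-1)}(b)$ the Galois group of $f-\gamma$ over $F(\gamma)$ has a subgroup with an orbit of length $d-1$;
\item $H_n$ contains an element that is elementary above $b$.
\end{enumerate}
Then $G_n(f/F)\cong\prod_{d-1}[S_d]^n$ for all $n$.
\end{proposition}

\begin{proof}
Assume the conclusion for $n-1$. The nodes $\gamma$ of height $n-1$ above $b$ are then conjugate, so (i) and (ii) hold for each of them. Hence the Galois group of $f-\gamma$ over $F(\gamma)$ is primitive. The projection of $H_n$ at $\gamma$ is a normal subgroup of this group, and it contains a transposition by (iii). So both groups are $S_d$.

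By conjugation, it remains to show that $H_n$ contains the factor $S_d$ at one node above $b$. If the element in (iii) is a single transposition, its $H_n$-conjugates generate such a factor. Otherwise $d\geq 4$ is even. Let $\gamma_1,\dots,\gamma_d$ be the children in question. Conjugating, we get elements $\tau_i\in H_n$ that are transpositions at the $\gamma_j$ with $j\neq i$ and trivial elsewhere. The normal closure $U_i$ of $\tau_i$ in $H_n$ is supported on the same nodes and projects onto $S_d$ at each of them. Thus $[\cdots[[U_1,U_2],U_3],\dots,U_{d-1}]$ is the group $A_d$ at the single node $\gamma_d$. In the same way $H_n$ contains $A_d$ at every $\gamma_j$. Finally, the sign vectors of the $\tau_i$ add up to $(1,\dots,1)$ because $d$ is even, so they span $\bF_2^d$.
\end{proof}

\section{Preliminary Results}\label{section:preliminaries}

In the first two lemmas, $f$ and $F$ are as in Section \ref{section:arboreal} and $v$ is a normalized discrete valuation on $F$. We assume that the residue field is perfect of characteristic $0$ or greater than $d$, and that $f$ has integral coefficients and leading coefficient $\pm1$. We fix an extension of $v$ to $\bar F$.

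\begin{lemma}\label{lemma:inertia}
Let $n\geq 1$, and suppose the $d-1$ critical values of $f$ have distinct reductions. Suppose that for all critical points $b,c$ we have $v(f^j(c)-b)=0$ for $1\leq j<n$, and that $v(f^n(c)-b)$ is zero or odd. Then for each pair with $v(f^n(c)-b)>0$, exactly one node in $f^{-(n-1)}(b)$ is congruent to $f(c)$. Some element of $H_n$ is a transposition at each of these nodes and is trivial elsewhere.
\end{lemma}

\begin{proof}
For $j<n$ the polynomials $f^j-b$ have separable reduction. This gives the first claim, and shows that the nodes of height $n-1$ lie in the maximal unramified extension $F^{\mathrm{ur}}$ of the completion of $F$. If such a node $\gamma$ is not congruent to a critical value, then $f-\gamma$ splits over $F^{\mathrm{ur}}$. If $\gamma$ lies above $b$ and $\gamma\equiv f(c)$, then $v(f(c)-\gamma)=v(f^n(c)-b)$. So the discriminant of $f-\gamma$ has odd valuation, and the reduction of $f-\gamma$ has one double root and no other multiple root. Hence over $F^{\mathrm{ur}}$ the polynomial $f-\gamma$ is a product of linear factors and one irreducible quadratic. All these quadratics split over the unique quadratic extension of $F^{\mathrm{ur}}$, whose nontrivial automorphism gives the required element.
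\end{proof}

\begin{lemma}\label{lemma:eisenstein}
Let $b$ be a critical point with $v(f(b)-b)=1$, and let $m\geq2$ be the multiplicity of $b$ as a root of the reduction of $f-b$. There are nodes $\gamma_j\in f^{-j}(b)$, for $j\geq 0$, such that $\gamma_j\equiv b$, the extension $F_v(\gamma_j)/F_v$ is totally ramified, and $f-\gamma_j$ has an irreducible factor of degree $m$ over $F_v(\gamma_j)$.
\end{lemma}

\begin{proof}
Conjugate so that $b=\gamma_0=0$. If $f(0)-\gamma_j$ is a uniformizer of $F_v(\gamma_j)$, then by Hensel's lemma $f-\gamma_j$ has an Eisenstein factor of degree $m$. Let $\gamma_{j+1}$ be a root of that factor. Since $m\geq 2$, the element $f(0)-\gamma_{j+1}$ is a uniformizer of $F_v(\gamma_{j+1})$.
\end{proof}

The next lemma is the familiar rigid divisibility of a critical orbit; compare \cite{Stoll}. Let $B$ be a domain, $f\in B[x]$, and $b\in B$ a critical point that is not periodic. Put $c=f(b)-b$ and
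\begin{equation}\label{eq:sequence}
\begin{gathered}
\phi(z)=\frac{f(b+cz)-b}{c}\in 1+cz^2B[z],\\
a_j=\phi^j(0)=\frac{f^j(b)-b}{c},\qquad \Phi_n=\prod_{j\mid n}a_j^{\mu(n/j)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:rigid}
Let $n\geq 2$. Then $\Phi_n\in B$. If a prime ideal $\fp$ contains $\Phi_n$, then $b$ has exact period $n$ modulo $\fp$, and $\Phi_nB_\fp=(f^n(b)-b)B_\fp$.
\end{lemma}

\begin{proof}
We have $a_{i+j}\equiv a_j\pmod{a_i^2}$ for $i,j\geq1$. Let $\fp$ be any prime ideal. If it contains no $a_j$, then $\Phi_n$ is a unit of $B_\fp$. Otherwise $c\notin\fp$, and the least $m\geq1$ with $a_m\in\fp$ is the exact period of $b$ modulo $\fp$. In $B_\fp$, the element $a_j/a_m$ is a unit if $m\mid j$, and $a_j$ is a unit if $m\nmid j$. So $\Phi_n$ is a unit for $n\neq m$, and $\Phi_m/a_m$ is a unit.
\end{proof}

The last lemma turns a count of real points into a prime of odd valuation.

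\begin{lemma}\label{lemma:reciprocity}
Let $N$ be even, let $B$ be a domain that is smooth of relative dimension one over $\bZ[1/N]$, and let $Y$ be its generic fiber. Let $A,T,M\in B$ with $(A,M)=B$. Suppose that:
\begin{enumerate}[(i)]
\item neither $A$ nor $T$ vanishes identically on a component of a fiber;
\item each zero $Q\in Y$ of $A$ is integral away from $N$, and $T(Q)$ is a nonzero square in each completion of $\bQ(Q)$ at a prime dividing $N$;
\item the number of real zeros of $A$ at which $M<0$ and $T<0$, counted with multiplicity, is odd.
\end{enumerate}
Then there are a zero $P\in Y$ of $T$ and a prime $\fp\nmid N$ of $\bQ(P)$ such that $P$ is integral at $\fp$ and $v_\fp(A(P))$ is odd.
\end{lemma}

\begin{proof}
For a maximal ideal $\fm\supseteq(A,T)$, let $i_\fm$ be the length of $B_\fm/(A,T)$. The ring $B_\fm$ is regular of dimension two. By (i) and the standard length formulas \cite[Appendix A.2, A.3]{Fulton},
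\[i_\fm=\sum_{Q}\ord_Q(A)\sum_{\fq}[\bF_\fq:B/\fm]\,v_\fq(T(Q)).\]
Here $Q$ runs over the closed points of $Y$ where $A$ vanishes, and $\fq$ over the primes of $\bQ(Q)$ at which $Q$ reduces to $\fm$. The same formula holds with $A$ and $T$ exchanged. It is therefore enough to show that some $i_\fm$ is odd.

The element $M(Q)$ is a unit away from $N$. By (ii), the product formula for the quadratic Hilbert symbols $(M(Q),T(Q))$ reads
\[\prod_{\fq\nmid N}\left(\frac{M(Q)}{\fq}\right)^{v_\fq(T(Q))}=(-1)^{\nu(Q)},\]
where $\nu(Q)$ is the number of real embeddings in which $M(Q)$ and $T(Q)$ are both negative. Raise this to the power $\ord_Q(A)$ and multiply over $Q$. By (iii) we get $\prod_\fm\chi_\fm(M)^{i_\fm}=-1$, where $\chi_\fm$ is the quadratic character of $B/\fm$.
\end{proof}

\section{A Curve of Polynomials}\label{section:curve}

Let $e=1$ if $d$ is even and $e=2$ if $d$ is odd, so that $r=d-e$ is odd. For a scalar $u$ and a monic polynomial $q$ of degree $r$, write
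\begin{gather*}
f(x)=-(x-u)^eq(x),\qquad f'(x)=-d(x-u)^{e-1}\prod_{i=1}^r(x-\beta_i),\\
y_i=f(\beta_i),\qquad \Lambda(u,q)=\prod_{i=1}^r(x-y_i).
\end{gather*}
Let $X\subseteq\bA^{r+1}_\bQ$ be the scheme defined by the $r$ equations
\[q=\Lambda(u,q).\]
On $X$ we have $\beta_i\mapsto y_i\mapsto0$ and $u\mapsto 0$, so every critical orbit passes through $0$. Note that $u$ is one of the $d-1$ critical points when $d$ is odd.

Two formulas hold for all $(u,q)$, on $X$ or not. First, work over a valued field of characteristic $0$ or greater than $d$, and let $\rho$ be the largest distance from $u$ to a root of $q$. Counting the roots of $f'$ shows that all the $y_i$ vanish only when $f=-(x-u)^d$. By homogeneity and the Nullstellensatz,
\begin{equation}\label{eq:size}
\rho^d\ll\max_i|y_i|\ll\rho^d.
\end{equation}
The constants depend only on $d$ and on the absolute value on the prime field. They are $1$ if the absolute value is non-archimedean with $|d!|=1$, as one sees by scaling to $u=0$, $\rho=1$ and reducing.

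Second, let dots denote first order variations. Since $f'(\beta_i)=0$,
\begin{equation}\label{eq:variation}
\dot\Lambda=-\sum_i\dot f(\beta_i)\prod_{j\neq i}(x-y_j).
\end{equation}
This is clear where the $\beta_i$ are distinct, and it holds everywhere by continuity. In particular, $\partial\Lambda/\partial q$ is invertible wherever the $y_i$ are distinct and nonzero, because an element $\dot q$ of its kernel vanishes at the $r$ points $\beta_i$.

\begin{lemma}\label{lemma:basic}
Let $q=\Lambda(u,q)$ over a field of characteristic $0$ or greater than $d$.
\begin{enumerate}[(a)]
\item Suppose $q(0)\neq0$. Then $u,y_1,\dots,y_r$ are distinct, the $d-1$ critical values are distinct, and no $y_i$ is a critical point. At most one critical point is periodic, and a critical point in the forward orbit of a critical point is periodic.
\item Suppose the field has an absolute value and the orbit of $0$ is bounded. Then $|u|\leq C$, where $C$ depends only on $d$ and on the absolute value on the prime field. One can take $C=1$ if the absolute value is non-archimedean with $|d!|=1$.
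\end{enumerate}
\end{lemma}

\begin{proof}
(a) No $\beta_i$ is a root of $f$. Since $d\prod(x-\beta_i)=eq+(x-u)q'$, the polynomial $(x-u)q$ is separable, and the first three assertions follow. A cycle through a critical point contains $0$, and so it contains exactly one root of $f$. That root determines the critical point. Finally, a critical point in the forward orbit of a critical point is not one of the $y_i$. So it equals $f^s(0)$ for some $s\geq 0$, and it is periodic.

(b) By \eqref{eq:size} we have $\rho^d\ll|u|+\rho$, so $\rho\ll|u|^{1/d}$ for $|u|\geq1$. If $|u|$ is large and $|x-u|\geq|u|$, it follows that $|f(x)-u|\geq2|x-u|$. Hence $0$ escapes. In the last case of the statement, $|u|>1$ already gives $\rho<|u|$, and $|f(x)-u|=|x-u|^d$ for such $x$.
\end{proof}

The next proof uses Thurston's contraction principle, in the transfer operator form found in \cite{Tsujii,LSS}.

\begin{lemma}\label{lemma:smooth}
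The scheme $X$ is a smooth curve. At a point of $X(\bC)$ with $u=0$, the matrix $\partial\Lambda/\partial q$ has no eigenvalue in $(0,1]$. In particular all zeros of $u$ on $X$ are simple.
\end{lemma}

\begin{proof}
Fix a point of $X(\bC)$ and $\lambda\in(0,1]$. Let $R$ be the set of roots of $f$, and let $m_\alpha$ be the multiplicity of $\alpha\in R$. On the $|R|$-dimensional space $\mathcal V$ spanned by the polynomials $f/(x-\alpha)$, define linear forms
\[\psi_\alpha(g)=\lambda\Res_{\alpha}(g/f)+\sum_{i:\,y_i=\alpha}g(\beta_i),\qquad \alpha\in R.\]
Suppose a variation $(\dot u,\dot q)$ satisfies $\dot\Lambda=\lambda\dot q$. By \eqref{eq:variation},
\[\frac{\dot f}{f}=-\frac{e\dot u}{x-u}-\frac1\lambda\sum_i\frac{\dot f(\beta_i)}{x-y_i}.\]
So $\dot f$ lies in $\mathcal V$ and determines $(\dot u,\dot q)$. Moreover $\psi_\alpha(\dot f)=0$ for $\alpha\neq u$, and also for $\alpha=u$ if $\dot u=0$. We claim that the $\psi_\alpha$ with $\alpha\neq u$ are independent, and that all the $\psi_\alpha$ are independent if $u=0$. With $\lambda=1$, the first claim shows that the tangent space of $X$ has dimension at most one. The second claim is the statement about eigenvalues.

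Let $\sum c_\alpha\psi_\alpha=0$, where $c_u=0$ unless $u=0$. Evaluating at $g=f'$ gives $\sum c_\alpha m_\alpha=0$. For a general $z\in\bC$ put
\[V(x)=\frac1{x-z}+\frac1z,\qquad W(x)=\sum_{f(w)=z}\frac{1}{f'(w)^2(x-w)},\]
and let $g=V\circ f-f'W$. The poles cancel, so $g$ is a polynomial of degree less than $d$. Since $V(0)=0$, the function $g/f$ has at most a simple pole at $\alpha$, with residue $-m_\alpha W(\alpha)$. Thus $g\in\mathcal V$. Also $g(\beta_i)=V(y_i)$. Hence $\psi_\alpha(g)=m_\alpha(V(\alpha)-\lambda W(\alpha))$ for $\alpha\neq u$, and also for $\alpha=u=0$. With $\omega(x)=\sum c_\alpha m_\alpha/(\alpha-x)$, the relation becomes
\[\omega(z)=\lambda\sum_{f(w)=z}\frac{\omega(w)}{f'(w)^2}.\]
Integrating over a large disc $\Delta$ with respect to area gives $\int_\Delta|\omega|\leq\int_{f^{-1}(\Delta)}|\omega|<\infty$. As $f^{-1}(\Delta)$ is relatively compact in $\Delta$, we get $\omega=0$. So all $c_\alpha$ vanish.
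\end{proof}

\begin{proposition}\label{prop:irreducible}
The curve $X$ is geometrically irreducible, and $u:X\to\bA^1$ is finite.
\end{proposition}

\begin{proof}
Use $u$ and $\tilde q(x)=q(x+u)$ as coordinates on $\bC^{r+1}$. The $y_i$ depend only on $\tilde q$, and $X$ is the zero fiber of
\[E=\tilde q-\prod_i(x-y_i+u):\ \bC^{r+1}\to\bC^r.\]
While $E$ stays bounded we have $y_i-u=O(1+\rho)$. By \eqref{eq:size}, $\rho^d$ and $|u|$ are then comparable as soon as one of them is large. So $\pi=(E,u)$ is proper, and hence finite and open.

We claim that $\pi$ is unramified when $E$ lies in a bounded set and $|u|$ is large. Consider a sequence of points with $E$ bounded and $u=\sigma^d\to\infty$. Put
\[Q(x)=\sigma^{-r}\tilde q(\sigma x),\qquad z_i=(y_i-u)/\sigma.\]
These are bounded, and the roots of $\Lambda(0,Q)$ are $1+\sigma^{1-d}z_i$. Pass to a subsequence along which $Q\to Q_\infty$ and the $z_i$ converge. Then $\Lambda(0,Q_\infty)=(x-1)^r$, so $Q_\infty$ is separable. Also $\prod(x-z_i)\to Q_\infty$, so the $z_i$ have distinct limits. The finite map $Q\mapsto\Lambda(0,Q)$ is unramified over polynomials with distinct nonzero roots. Therefore, for each late term of the sequence, $Q$ extends to a holomorphic function of $z=(z_i)$ on a polydisc whose radius is independent of the term. The fiber over $(x-1)^r$ is finite, so these functions tend uniformly to $Q_\infty$. Cauchy's estimate gives $\partial Q/\partial z\to0$. For fixed $u$, the map $E$ is $Q(z)-\prod(x-z_i)$ up to a linear change of coordinates, and the derivative of this expression tends to an invertible matrix. This proves the claim.

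Choose a continuous positive function $R$ on $\bC^r$ such that $\pi$ is a covering over the region $|u|\geq R(E)$. Lifting the graph of $R$ gives a continuous section of $E$. Over some dense Zariski open set $U$, the map $E$ is a topological fibration \cite[Corollaire 5.1]{Verdier}. Its total space is connected and it has a section, so its fibers are connected. Fix a large $R_0$. For $\epsilon$ near $0$, the compact set $E^{-1}(\epsilon)\cap\{|u|\leq R_0\}$ is a deformation retract of $E^{-1}(\epsilon)$, and so it is connected when $\epsilon\in U$. Since $\pi$ is proper and open, a disconnection of this set for $\epsilon=0$ would persist for all small $\epsilon$. Hence $X(\bC)$ is connected, and it is irreducible because it is smooth.
\end{proof}

We say that a point of $X$ has \emph{type $m$} if $u=0$ there and $0$ is a root of $f$ of multiplicity $m$. By Lemma \ref{lemma:smooth}, the completed local ring at such a point $P$ is $\bQ(P)[[u]]$.

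\begin{lemma}\label{lemma:cluster}
Let $P$ have type $m$, and let $s=m-e$. The nonzero roots of $f$ at $P$ are simple. Exactly $s$ of the $\beta_i$ vanish at $P$. These lie in $\bQ(P)[[u]]$, and their images $y_i$ are $O(u^2)$. If $s>0$, one of them is $\frac smu+O(u^2)$.

Consequently the splitting field of $f'$ over $\bQ(X)$ is unramified at $P$. The decomposition group fixes $s$ of the $\beta_i$, and it permutes the others as the absolute Galois group of $\bQ(P)$ permutes the nonzero roots of $f$.
\end{lemma}

\begin{proof}
The multiplicity of $0$ in $f'$ is $m-1$, so exactly $s$ of the $\beta_i$ vanish at $P$, say $\beta_1,\dots,\beta_s$. These account for all $s$ vanishing roots of $q$. So no other critical point is a root of $f$, and the nonzero roots of $f$ are simple.

Let $s>0$, and work in an algebraic closure of $\bQ(P)((u))$. The function $q(0)$ is not identically zero on $X$, by Lemma \ref{lemma:basic}(b), so $u,y_1,\dots,y_s$ are distinct. On the open unit disc $f$ strictly decreases distances. By Newton polygons, a disc containing exactly $j\geq1$ roots of $f$ contains exactly $j-1$ roots of $f'$. So the smallest closed disc $\Delta_0$ containing $u,y_1,\dots,y_s$ contains $\beta_1,\dots,\beta_s$. The smallest disc $\Delta_1$ containing $y_1,\dots,y_s$ therefore has smaller radius. It omits $u$, and hence it omits exactly one of $\beta_1,\dots,\beta_s$, which we call $\beta_1$. In the same way the smallest disc containing $y_2,\dots,y_s$ omits $y_1$ and exactly one more critical point, which we call $\beta_2$, and so on. This ordering is canonical, so each of $\beta_1,\dots,\beta_s$ is fixed by the local Galois group.

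If $\Delta_0$ has radius $\delta$, then $|y_i|=|f(\beta_i)|\leq\delta^m$ for $i\leq s$. Hence $\delta=|u|$ and $y_i=O(u^m)$. The reduction of $u^{-m}f(ux)$ is a multiple of $x^s(x-1)^e$, which has the critical point $s/m$. This gives the expansion of $\beta_1$. The last assertions follow from Hensel's lemma.
\end{proof}

Here are some explicit points. The polynomial $-x^d$ gives a rational point $P_d$ of type $d$. Let $e\leq m<d$ with $\gcd(m,d)=1$, and put $\ell=d-m$. The values of $x^m(\theta-x^\ell)$ at its nonzero critical points are the $\ell$-th roots of $\theta^dm^m\ell^\ell/d^d$. So we get a real point $P_m$ of type $m$ by taking
\[f=x^m(\theta-x^\ell),\qquad \theta>0,\qquad\theta^{d-1}=\frac{d^d}{m^m\ell^\ell}.\]

\begin{lemma}\label{lemma:binomial}
If $m=e$, or if $\ell$ is an odd prime greater than $d/2$, then $x^\ell-\theta$ is irreducible over $\bQ(\theta)$.
\end{lemma}

\begin{proof}
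Since $\ell$ is odd, reducibility would give a prime $p\mid \ell$ such that the real root $\theta^{1/p}$ lies in $\bQ(\theta)$. Let $g$ be the largest integer such that $A=\theta^{d-1}$ is a $g$-th power in $\bQ$. The positive $n$-th root of $A$ has degree $n/\gcd(n,g)$, so $s=v_p(g)$ exceeds $v_p(d-1)$. As $d,m,\ell$ are pairwise coprime, $d$ and $m$ are $p^s$-th powers. This is impossible if $m=2$ or if $p>d/2$. If $m=1$, then $d\equiv1\pmod p$. Being a $p^s$-th power, $d$ is then $1$ modulo $p^s$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:monodromy}
If $d$ is even, then $f'$ has Galois group $S_{d-1}$ over $K(X)$ for every number field $K$.
\end{proposition}

\begin{proof}
We may assume $d\geq4$. By Lemma \ref{lemma:cluster} at $P_d$, the splitting field of $f'$ over $\bQ(X)$ embeds in $\bQ((u))$. It is thus regular over $\bQ$, and we may take $K=\bQ$. By Lemmas \ref{lemma:cluster} and \ref{lemma:binomial} at $P_1$, the group is transitive. Choose a prime $\ell$ with $d/2<\ell<d$. The same lemmas at $P_{d-\ell}$ show that the group contains an $\ell$-cycle, so it is primitive.

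It remains to find a transposition. For $0\leq\varphi\leq\pi$ consider
\[g(x)=-x^{d-2}\Bigl(x^2-\frac{2d\cos\varphi}{d-1}x+\frac d{d-2}\Bigr).\]
It has a root $\alpha$ in the open upper half plane, and a critical point $\beta=\exp(i\varphi)$ with
\[-g(\beta)=\frac{\beta^{d-2}}{d-1}\Bigl(\frac d{d-2}-\beta^2\Bigr).\]
The last factor has positive real part. So as $\varphi$ goes from $0$ to $\pi$, a continuous argument of $-g(\beta)/\alpha$ goes from a negative value to a value greater than $(d-3)\pi\geq\pi$. Hence $g(\beta)/\alpha$ is real and positive for some $\varphi\in(0,\pi)$. For a suitable $\sigma>0$, the polynomial $\sigma^dg(x/\sigma)$ then maps its two nonreal critical points to its two nonreal roots. It defines a real point of type $d-2$. By Lemma \ref{lemma:cluster}, complex conjugation at this point gives a transposition.
\end{proof}

We turn to the real points. Consider the open subset of $X(\bR)$ where $q$ has just one real root $y$, counted with multiplicity, and $y>u$. Let $\Gamma$ be the component of this set that contains $Z:=P_e$. On $\Gamma$ exactly one of the $\beta_i$ is real. We call it $\beta$. Then
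\[u<\beta<y,\qquad f(\beta)=y>0,\qquad q(0)\neq0.\]
The map $f$ increases on $[u,\beta]$ and decreases on $[\beta,\infty)$. On $(-\infty,u]$ it increases if $d$ is even and decreases if $d$ is odd. Let $\Gamma_-$ and $\Gamma_+$ be the parts of $\Gamma$ where $u<0$ and $u>0$.

\begin{lemma}\label{lemma:arc}
The set $\Gamma$ is an open arc, and $Z$ is the only zero of $u$ on it. The half $\Gamma_-$ ends at a point $Z'$ of type $e+1$, near which $\beta=u/(e+1)+O(u^2)$. On $\Gamma_+$ the function $u$ is unbounded.
\end{lemma}

\begin{proof}
We use the determinant argument of Tsujii \cite{Tsujii}. Let $J=\partial\Lambda/\partial q$, which is invertible on $\Gamma$. The signed maximal minors of the Jacobian of $q-\Lambda$ form a nowhere vanishing tangent field on $\Gamma$, with $u$-component $\det(1-J)$. At a zero of $u$, Lemma \ref{lemma:smooth} shows that $\det(1-J)$ has the sign of $\det(-J)$, and this sign is constant on $\Gamma$. So $u$ crosses $0$ in the same direction at all its zeros. This proves the first sentence.

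Consider a boundary point of $\Gamma$ in $X(\bR)$. There $q(0)=0$, by Lemma \ref{lemma:basic}(a). The monotonicity of $f$ persists in the limit, so the limits of $u$ and $y$ are the only real roots of $f$, and one of them is $0$. If $y=0$, then $f$ vanishes on $[u,y]$, so $u=y$. Thus $u=0$ in both cases, and the point has some type $m>e$. By Lemma \ref{lemma:cluster}, at least $m-e$ of the $\beta_i$ are real at nearby real points. So $m=e+1$, $\beta=u/(e+1)+O(u^2)$ and $y=O(u^2)$.

These expansions are incompatible with $0<u<y$, so $\Gamma_+$ leaves every compact set. On $\Gamma_-$ the interval $[u,y]$ is invariant and contains $0$. By Lemma \ref{lemma:basic}(b), $\Gamma_-$ is bounded, so it ends at a boundary point.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

\subsection{An auxiliary cover}
If $d$ is even, put $X'=X$. If $d$ is odd we need to mark a preperiodic point. On $\Gamma_+$ there are unique points $\xi\in(0,u)$ and $\xi',\eta\in(u,\beta)$ with
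\[f(\eta)=\xi',\qquad f(\xi')=\xi,\qquad f(\xi)=\xi.\]
The derivative of $f^3-f^2$ at $\eta$ is $(f'(\xi)-1)f'(\xi')f'(\eta)\neq0$. So $\eta$ is a real analytic function on $\Gamma_+$, algebraic over $\bQ(X)$. Let $X'$ be the normalization of $X$ in $\bQ(X)(\eta)$. We regard $\Gamma_+$ as an arc in $X'(\bR)$.

In both cases, let $Y$ and $\tilde X$ be the normalizations of $X'$ in $\bQ(X')(\beta)$ and in $\bQ(X')(\beta_1,\dots,\beta_r)$. All these curves are irreducible over $\bQ$. We do not need them to be geometrically irreducible.

\begin{lemma}\label{lemma:cover}
\leavevmode
\begin{enumerate}[(a)]
\item The $\beta_i$ are conjugate over $\bQ(X')$.
\item Above each point of type $m\geq 2$ there is a point at which $\tilde X\to X$ is unramified.
\item If $d$ is odd, there is a point $P_*$ at which $\tilde X\to X$ is unramified, $q(0)\neq0$, and $\beta$ vanishes to odd order.
\end{enumerate}
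\end{lemma}

\begin{proof}
For even $d$ this follows from Proposition \ref{prop:monodromy} and Lemma \ref{lemma:cluster}. Let $d$ be odd.

(a) At $Z$ we have $f=x^2(\theta-x^r)$, and $\xi,\xi',\eta$ tend to $0$ there. Hensel's lemma, applied to $f(x)-x$ and then to $(f(x)-\xi)/(x-\xi)$, shows that $\xi,\xi'\in\bQ(\theta)[[u]]$. Since $\xi'>u$ on $\Gamma_+$, the series $\xi'$ has order one, while $f(0)=O(u^2)$. So $\eta$ is a root of an Eisenstein quadratic factor of $f-\xi'$. Thus $X'$ has a point above $Z$ with residue field $\bQ(\theta)$. At that point $q$ specializes to $x^r-\theta$, which is irreducible by Lemma \ref{lemma:binomial}. So the $y_i$ are conjugate, and hence so are the $\beta_i$.

(b) We first show that $\xi\notin\bQ(X)$. Otherwise $\xi$ is a regular function on $X$, and it is real on $\Gamma_-$. At $Z$ we have $\xi=0<\beta$. At $Z'$ the map $f$ is decreasing, so $0$ is its only real fixed point. Hence near $Z'$ we have $\xi=O(u^2)$, and so $\xi>\beta$ by Lemma \ref{lemma:arc}. It follows that $\xi=\beta$ somewhere on $\Gamma_-$, which contradicts $f(\beta)>\beta$.

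At a point of type $m$, all critical orbits end at the fixed point $0$. A postcritically finite polynomial has no fixed point of multiplier $1$ \cite[\S14]{Milnor}, so $f(x)-x$ is separable there. The minimal polynomial of $\xi$ divides $f(x)-x$ and has degree at least two. So there is a point of $X'$ above the given one with $\xi\neq0$. At this point neither $\eta$ nor $\xi'$ is critical. Hence $\eta$ is a simple root of $f^3-f^2$, and $X'\to X$ is unramified there. Now apply Lemma \ref{lemma:cluster}.

(c) The function $\beta$ is positive at $Z$ and negative near $Z'$, so it has a zero of odd order on $\Gamma_-$. There all critical orbits end in the $2$-cycle $\{0,y\}$. As in (b), every root of $f^3-f^2$ is simple. The $\beta_i$ are distinct because $q(0)\neq0$.
\end{proof}

Using (b), fix unramified points of $\tilde X$ above $P_d$, above $P_{d-1}$ if $d\geq4$, and above a point of type $2$. The last is $Z'$ for even $d$ and $Z$ for odd $d$. These points, together with $P_*$ when $d$ is odd, will be called the \emph{special points}.

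\subsection{Counting on a real arc}
Let $b=\beta$, or, when $d$ is odd, let $b$ be either $\beta$ or $u$. Define regular functions $a_j$ and $\Phi_n$ on $Y$ by \eqref{eq:sequence}. Three sign patterns will occur:
\begin{align*}
(+)&\quad a_j>0\text{ for all }j;\\
(-)&\quad a_j<0\text{ for all }j\geq2;\\
(\pm)&\quad(-1)^{j-1}a_j>0\text{ for all }j.
\end{align*}

We choose a compact arc $I\subset X'(\bR)$ whose endpoints have transcendental $u$-coordinate. It has a unique lift to $Y(\bR)$, which we also call $I$.

If $d$ is even, $I$ runs from a point of $\Gamma_-$ near $Z'$ to a point of $\Gamma_+$. At the first endpoint the orbit of $0$ stays in $[0,y]$ and $\beta<0$, so the pattern is $(+)$. At the second the orbit of $0$ stays in $(-\infty,0]$ and $\beta>0$, so the pattern is $(-)$.

If $d$ is odd, $I$ lies in $\Gamma_+$ and runs from a point near $Z$ to a point where $u$ is large. At the first endpoint $f(0)<u$, so the orbit of $0$ stays in $[0,u)$. The pattern is $(-)$ for $b=\beta$ and $(+)$ for $b=u$. At the second endpoint the orbit of $0$ is unbounded. This forces $f(0)>y$, as otherwise $[0,y]$ would be invariant. Then $f$ maps each of $(-\infty,0]$ and $(y,\infty)$ into the other, and the pattern is $(\pm)$ for both choices of $b$.

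These descriptions hold in neighborhoods of the endpoints, so no critical point is periodic in those neighborhoods.

\begin{proposition}\label{prop:count}
Let $n\geq2$, and exclude the case where $d$ is odd, $b=\beta$ and $n=2$. Let $B$ be a ring of regular functions on $Y$ that contains $u$, $\beta$, the coefficients of $q$, and $\eta$ if $d$ is odd. Then there is $M\in B$ such that $(\Phi_n,M)=B$ and the number of zeros of $\Phi_n$ on $I$ with $M<0$, counted with multiplicity, is odd.
\end{proposition}

\begin{proof}
Let $A,M$ be nonzero regular functions on $Y$ with no common zero on $I$. They do not vanish at the endpoints. Let $\langle A,M\rangle\in\bF_2$ count, with multiplicity, the zeros of $A$ on $I$ at which $M<0$. Let $[A,M]\in\bF_2$ count the endpoints at which both functions are negative. Following the signs along $I$ gives
\begin{equation}\label{eq:real}
\langle A,M\rangle+\langle M,A\rangle=[A,M].
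\end{equation}
We want $\langle\Phi_n,M\rangle=1$. In pattern $(+)$ we have $\Phi_n>0$. In pattern $(-)$ we have $\Phi_n<0$ exactly when $n$ is squarefree. In pattern $(\pm)$ we have $\Phi_n<0$ exactly when $n=2$.

If $b=\beta$ and $n$ is squarefree, or if $b=u$ and $n=2$, then $\Phi_n$ has opposite signs at the endpoints, and we take $M=-1$. In the two remaining cases, the vanishing of $M$ modulo a maximal ideal will force the orbit of $b$ to contain a fixed point. Lemma \ref{lemma:rigid} then gives $(\Phi_n,M)=B$.

Suppose $b=\beta$ and $n$ is not squarefree. Let $k\geq2$ be $n$ divided by the product of its distinct prime factors, and let $M=a_{k+2}-a_{k+1}$. At a zero of $M$, the point $a_{k+1}$ is fixed by $\phi$. So $0$ is not periodic for $\phi$, no $a_j$ vanishes, and $a_j=a_{k+1}$ for $j>k$. The indices occurring in $\Phi_n$ are $k$ and an odd number of larger multiples of $k$. Hence $\Phi_na_ka_{k+1}>0$ at every zero of $M$, and \eqref{eq:real} gives
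\[\langle\Phi_n,M\rangle+\langle a_k,M\rangle+\langle a_{k+1},M\rangle=[\Phi_na_ka_{k+1},M].\]
At a zero of $a_{k+1}$ we have $M=1$. At a zero of $a_k$ we have $M=a_2-1$. At a zero of $a_2-1$ we have $a_k=1$. Using \eqref{eq:real} once more, we obtain
\[\langle\Phi_n,M\rangle=[\Phi_na_ka_{k+1},M]+[a_k,a_2-1].\]
An endpoint of pattern $(+)$ contributes $0$ to the right side, and one of pattern $(-)$ contributes $1$. An endpoint of pattern $(\pm)$ contributes to both terms if $k$ is even and to neither if $k$ is odd. Exactly one endpoint has pattern $(-)$, so the total is $1$.

Suppose $b=u$ and $n\geq3$. Let $k$ be the least divisor of $n$ with $k\geq2$ and $\mu(n/k)\neq0$. Put
\[M=\begin{cases}f^k(u)-\xi'&\text{if $k$ is even,}\\ f^{k-1}(u)-\eta&\text{if $k$ is odd.}\end{cases}\]
For even $j\geq2$, the point $f^j(u)$ is less than $u$ at the first endpoint and greater than $y$ at the second. So $M$ has an odd number of zeros on $I$. At each of them $f^k(u)=\xi'>u$, while $f(u)=0<u$ and $f^j(u)=\xi<u$ for $j>k$. Thus $a_k$ is the only negative factor of $\Phi_n$, and $\langle M,\Phi_n\rangle=1$. Since $\Phi_n>0$ at both endpoints, \eqref{eq:real} gives $\langle\Phi_n,M\rangle=1$.
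\end{proof}

\subsection{Choosing the polynomial}
Let $\cC\subset X'(\bR)$ be the closure of the set of points at which some critical point is periodic. It is compact by Lemma \ref{lemma:basic}(b), and it avoids the endpoints of $I$. So $\cC\cap I$ is open and closed in $\cC$. By Weierstrass approximation there is a regular function $h$ on $X'$, defined over $\bQ$, with
\begin{equation}\label{eq:h}
h<-1\ \text{ on }\cC\cap I,\qquad h>1\ \text{ on }\cC\setminus I.
\end{equation}
After adding a small generic linear form in affine coordinates, we may assume that $dh\neq0$ at the special points. So far everything depends only on $d$. Our polynomials will come from fibers $h=h_0$ with $h_0\in\bQ$.

Let $K$ be a finite Galois extension of $\bQ$. Choose a multiple $N$ of $d!$ and of the discriminant of $K$ such that $Y$ has a smooth model $\operatorname{Spec}B$ over $\bZ[1/N]$ with the following properties. The ring $B$ is finite over $\bZ[1/N][u]$, it contains $h$ and the functions listed in Proposition \ref{prop:count}, and $h$ is nonconstant on every component of every fiber. We impose three conditions on $h_0\in\bZ[1/N]$.

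\smallskip
\noindent(1) \emph{Special primes.} To each special point $P$ assign its own large prime $p\nmid N$ that splits completely in $K\cdot\bQ(P)$, and regard $P$ as a point over $\bQ_p$. We require $v_p(h_0-h(P))=1$. The function $h-h(P)$ is a local parameter at $P$. For large $p$, Hensel's lemma therefore gives a $\bQ_p$-point of $\tilde X$ with $h=h_0$ that is congruent to $P$. At this point each of the finitely many nonzero functions that we need has valuation equal to its order of vanishing at $P$.

\smallskip
\noindent(2) \emph{Hilbert irreducibility.} Let $\Omega$ be the Galois closure of $K\cdot\bQ(\tilde X)$ over $\bQ(h)$. We require that the place $h=h_0$ be unramified in $\Omega$, with decomposition group $\Gal(\Omega/\bQ(h))$. This follows from a congruence at finitely many further primes. Indeed, by Hilbert's theorem some integer $h_1$ has the property. By Chebotarev's theorem, every conjugacy class is the Frobenius class of some large prime in that specialization. If $h_0\equiv h_1$ modulo these primes, then the decomposition group at $h_0$ meets every conjugacy class, so it is the whole group.

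\smallskip
\noindent(3) \emph{The real place and the primes dividing $N$.} We require $h_0=-s/N^{2j}$, where $j$ is large, $0<s<N^{2j}$, and $s\equiv1\pmod{8N}$. Then $|h_0|<1$, and $-h_0$ is a square of large absolute value in $\bQ_p$ for each $p\mid N$. By Lemma \ref{lemma:basic}(b), $h$ is $p$-adically bounded on the set of algebraic points $Q$ where $0$ is periodic. So for large $j$ and all such $Q$, the number $h(Q)-h_0$ is a nonzero square in every completion of $\bQ(Q)$ at a prime dividing $N$.

\smallskip
By the Chinese remainder theorem, infinitely many $h_0$ satisfy all three conditions. For all but finitely many of them, the fiber $h=h_0$ is a single closed point on each of $X'$, $Y$ and $\tilde X$. Let $L_1$ be the residue field of the point on $X'$, and from now on let $f\in L_1[x]$ be the corresponding polynomial. Put
\[L_0=KL_1,\qquad L=L_0(\beta_1,\dots,\beta_r).\]
By (3), $0$ is not periodic for $f$. So every $f'\circ f^n$ is separable, by Lemma \ref{lemma:basic}(a). By (2) and Lemma \ref{lemma:cover}(a), $\Gal(L/L_1)$ is transitive on the $\beta_i$. If $d$ is even, then $\Gal(L/L_0)\cong S_{d-1}$ by (2) and Proposition \ref{prop:monodromy}. Each special point gives an embedding $L\to\bQ_p$ by (1), and hence a prime of $L$.

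\begin{proposition}\label{prop:primes}
For every critical point $b$ of $f$ and every $n\geq2$, there is a prime $\fp\nmid N$ of $L$ at which $f$ is integral, $b$ has exact period $n$ modulo $\fp$, and $v_\fp(f^n(b)-b)$ is odd.
\end{proposition}

\begin{proof}
After conjugating over $L_1$, we may assume $b$ is $\beta$ or $u$. If $d$ is odd, $b=\beta$ and $n=2$, we use the prime attached to $P_*$, since $f^2(\beta)-\beta=-\beta$.

In all other cases we apply Lemma \ref{lemma:reciprocity} with $A=\Phi_n$, $T=h-h_0$, and $M$ as in Proposition \ref{prop:count}. The function field of a component of a fiber has an absolute value that is trivial on the prime field and has $|u|>1$. By Lemmas \ref{lemma:basic}(b) and \ref{lemma:rigid}, $\Phi_n$ is nonzero in that field. Together with the choice of $N$, this gives (i). The same two lemmas show that the zeros of $\Phi_n$ are integral away from $N$, so (ii) follows from (3). By \eqref{eq:h}, the real zeros of $\Phi_n$ with $T<0$ are exactly those on $I$. So (iii) is Proposition \ref{prop:count}.

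We obtain a prime of $L_1(\beta)$, not dividing $N$, at which $f$ is integral and $\Phi_n$ has odd valuation. By Lemma \ref{lemma:rigid}, $b$ has exact period $n$ modulo this prime and $f^n(b)-b$ has odd valuation. The cycle of $b$ contains $0$ and $n\geq2$, so $q(0)$ is a unit. By Lemma \ref{lemma:basic}(a), the $\beta_i$ have distinct reductions. Hence the prime is unramified in $L$, and any $\fp$ above it will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the hypotheses of Proposition \ref{prop:criterion} over $L$. By conjugation over $L_1$, it suffices to check each of them for one of the $\beta_i$, and also for $u$ if $d$ is odd.

Consider the special prime of type $m=d$, or of type $m=d-1$ when $d\geq4$. Let $b$ be the critical point $\frac{m-e}{m}u+O(u^2)$ of Lemma \ref{lemma:cluster}, or let $b=u$ if $d$ is odd. Then $f(b)-b$ has valuation one, and $b$ is a root of multiplicity $m$ of the reduction of $f-b$. So Lemma \ref{lemma:eisenstein} gives (i) and (ii) for every $n$.

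For (iii), first consider the special prime of type $2$. Let $b$ be the critical point that reduces to $0$. It is one of the $\beta_i$ if $d$ is even, and it is $u$ if $d$ is odd. In the reduction, the critical values are distinct roots of $f$, and $b$ is the only critical point that is a root of $f$. So $f(b)\equiv b$ is the only congruence between a critical value and a critical point. As $f(b)-b$ has valuation one, Lemma \ref{lemma:inertia} gives an element of $H_1$ that is elementary above $b$.

Next let $b$, $n$ and $\fp$ be as in Proposition \ref{prop:primes}. Lemma \ref{lemma:basic}(a) applies modulo $\fp$. So the critical values have distinct reductions, and $b$ is the only critical point that a critical orbit can reach modulo $\fp$. Let $s\geq0$ be least with $f^s(0)\equiv b$. Then each $\beta_i$ first reaches $b$ at time $s+2$, and $u$ first reaches it at time $s+1$. In particular $f^s(0)-b=f^n(b)-b$, which has odd valuation.

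If $d$ is even, then $n=s+2$. Lemma \ref{lemma:inertia} gives an element of $H_n$ that is a transposition at the $d-1$ nodes above $b$ congruent to $y_1,\dots,y_{d-1}$, and is trivial elsewhere. These nodes are children of the unique node in $f^{-(n-2)}(b)$ congruent to $0$, so the element is elementary. If $d$ is odd, then $u$ arrives first, and Lemma \ref{lemma:inertia} gives a single transposition above $b$ in $H_{s+1}$. Here $s+1=n$ if $b=u$, and $s+1=n-1$ if $b=\beta_i$. As $n\geq2$ is arbitrary, this and the previous case give (iii) at every level.

Thus $G_n(f/L)\cong\prod_{d-1}[S_d]^n$ for all $n$. If $d$ is even, then $[L:L_0]=(d-1)!$, so $G_n(f/L_0)\cong S_{d-1}[[S_d]^n]$ for all $n$.

Now let $K$ be any number field. Choose $\zeta$ with $\zeta^{d-1}=-1$, taking $\zeta=-1$ if $d$ is even, and apply the above to the Galois closure of $K(\zeta)$. The groups are then also maximal over the smaller fields $K(\zeta)L_1$ and $K(\zeta)L_1(\beta_1,\dots,\beta_r)$, which we take as $L_0$ and $L$. Their degrees over $K$ are bounded in terms of $d$, because $[L_1:\bQ]=[\bQ(X'):\bQ(h)]$. The conjugate $\zeta^{-1}f(\zeta x)$ is monic. Finally, an affine conjugacy between two polynomials on $X$ preserves the leading coefficient and sends $0$ to the second iterate of a critical point. So each conjugacy class meets $X$ in a finite set, and the infinitely many values of $h_0$ give infinitely many classes.
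\end{proof}

\section{Proof of Theorem \ref{thm:oneparameter}}\label{section:oneparameter}

Let $d\geq3$, $g=x^d+s_1x^{d-1}+\dots+s_{d-1}x\in K[x]$ and $f=g+t$. In this section $\beta_1,\dots,\beta_{d-1}$ are the critical points of $g$, and $K'$ is the field they generate over $K$.

\begin{lemma}\label{lemma:thin}
For $(s_1,\dots,s_{d-1})$ outside a thin set, the following hold.
\begin{enumerate}[(A)]
\item $\Gal(K'/K)\cong S_{d-1}$, and the critical values of $g$ are distinct.
\item For each $t_0\in\bar K$, at most one critical point of $g+t_0$ has a critical point in its forward orbit.
\item Let $b$ be a critical point, $f_0=g+b-g(b)$, and $\gamma\neq b$ a root of $f_0-b$. Then $f_0-\gamma$ is separable. Its Galois group over $K'(\gamma)$ is transitive, and it is doubly transitive if $d\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (A) follows from Hilbert's theorem. So does (C), once it is known for generic $g$. Up to translation, the pairs $(f_0,\gamma)$ form the irreducible family $f_0=x^2(x-\gamma)w(x)$, with $w$ monic of degree $d-3$. Over $\bC[[z]]$, specialize $\gamma$ to $z$, and specialize $f_0$ to
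\[x^2\prod_{i=1}^{d-2}(x-iz),\qquad\text{or, if $d\geq4$, to}\qquad x^2(x-1)\prod_{i=1}^{d-3}(x-iz).\]
By Rolle's theorem and Hensel's lemma, the critical points are distinct and lie in $\bC[[z]]$. The polynomial $f_0-\gamma$ has an Eisenstein factor of degree $d$ in the first case and $d-1$ in the second. So the generic group contains cycles of these lengths, which proves (C).

Suppose that (A) holds and (B) fails at $t_0$. After a translation we may assume $\sum\beta_i=0$ and $g(0)=0$. At a place of $\bar K$ put $R=\max(1,|\beta_1|,\dots,|\beta_{d-1}|)$ and $\rho=\max(R,|t_0|^{1/d})$. The constants below depend only on $d$ and the underlying place of $\bQ$, and they equal $1$ at almost all places. A point whose absolute value exceeds a suitable constant times $\rho$ escapes without meeting a critical point. So if the forward orbit of $\beta_i$ contains a critical point, then $|g(\beta_i)+t_0|\ll\rho$. As $|g(\beta_i)|\ll R^d$, this gives $\rho\ll R$. Hence for some $i\neq j$ we have
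\[|g(\beta_i)-g(\beta_j)|\ll R\]
at every place. By (A), the same holds for all pairs $i,j$. These differences are forms of degree $d$ in the critical points, with no nontrivial common zero on the hyperplane $\sum\beta_i=0$. So $\max|\beta_i|^d\ll R$, and therefore $R\ll1$. By Northcott's theorem there are only finitely many such $g$. Their translates lie on finitely many curves in $\bA^{d-1}$, which form a thin set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneparameter}]
Assume (A), (B) and (C). By (A), it is enough to check the hypotheses of Proposition \ref{prop:criterion} over $K'(t)$. Fix a critical point $b$.

Since $g$ has distinct critical values, $g+t-b$ has Galois group $S_d$. This gives (i) and (ii) for $n=1$. For $n\geq2$, complete at the place $t=b-g(b)$, where $f$ reduces to $f_0$. Lemma \ref{lemma:eisenstein} gives a node of height $n-2$ that is congruent to $b$ and generates a totally ramified extension. One of its children $\gamma'$ reduces to the simple root $\gamma$ of $f_0-b$, so it generates a local field with residue field $K'(\gamma)$. Over this local field $f-\gamma'$ has the Galois group described in (C). This gives (i) and (ii).

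Let $c\neq b$ be a critical point. The polynomial $f^n(c)-b\in K'[t]$ has degree $d^{n-1}$. We claim it has a root $t_0$ of odd multiplicity. This is clear if $d$ is odd. If $d$ is even, take a third critical point $b'$. If the claim failed, then by (A) both $f^n(c)-b$ and $f^n(c)-b'$ would be squares in $\bar K[t]$. But two nonconstant squares cannot differ by a nonzero constant.

By (B), at $t_0$ only $c$ has a critical point in its forward orbit. If $f^j(c)$ were critical for some $1\leq j<n$, it would have $b$ in its forward orbit, so it would equal $c$. Then $b$ would be periodic, contrary to (B). So Lemma \ref{lemma:inertia} at $t_0$ gives a single transposition above $b$ in $H_n$, which is (iii).
\end{proof}

\section{Attracting Periodic Points}\label{section:application}

For a finite permutation group $G$, let $\FPP(G)$ be the proportion of its elements that have a fixed point.

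\begin{proof}[Proof of Corollary \ref{cor:attracting}]
The critical points of $f$ lie in $L$. By \cite[Theorem 5.1]{Juul}, for every $n\geq1$ the set of primes in question has upper density at most $\FPP(G_n(f/L))$, where the group acts on the roots of $f'\circ f^n$. By Theorem \ref{thm:main}(a), this is at most $(d-1)\FPP([S_d]^n)$ for every $n$. Odoni \cite[Lemma 4.3]{Odoni} showed that $\FPP([S_d]^n)\to0$ as $n\to\infty$, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDN} R.~L. Benedetto, W.~DeGroot, X.~Ni, J.~Seid, A.~Wei, and S.~Winton, \emph{Arboreal Galois groups for cubic polynomials with colliding critical points}, arXiv:2404.04034.

\bibitem{BJ} R.~L. Benedetto and J.~Juul, \emph{Odoni's conjecture for number fields}, Bull. Lond. Math. Soc. \textbf{51} (2019), 237--250.

\bibitem{BT} A.~Bridy and T.~J. Tucker, \emph{Finite index theorems for iterated Galois groups of cubic polynomials}, Math. Ann. \textbf{373} (2019), 37--72.

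\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HJ} W.~Hindes and R.~Jones, \emph{Riccati equations and polynomial dynamics over function fields}, arXiv:1710.04332.

\bibitem{Jones} R.~Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, arXiv:1402.6018.

\bibitem{Juul} J.~Juul, \emph{Backward orbits of critical points}, arXiv:2302.11736.

\bibitem{Juul2} J.~Juul, \emph{Rational functions with large iterated monodromy groups}, arXiv:2612.27707.

\bibitem{Kadets} B.~Kadets, \emph{Large arboreal Galois representations}, arXiv:1802.09074.

\bibitem{LSS} G.~Levin, W.~Shen, and S.~van Strien, \emph{Transversality for critical relations of families of rational maps: an elementary proof}, arXiv:1702.02582.

\bibitem{Looper} N.~R. Looper, \emph{Dynamical Galois groups of trinomials and Odoni's conjecture}, arXiv:1609.03398.

\bibitem{Milnor} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

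\bibitem{Odoni} R.~W.~K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. (3) \textbf{51} (1985), 385--414.

\bibitem{Specter} J.~Specter, \emph{Polynomials with surjective arboreal Galois representations exist in every degree}, arXiv:1803.00434.

\bibitem{Stoll} M.~Stoll, \emph{Galois groups over $\mathbb Q$ of some iterated polynomials}, Arch. Math. \textbf{59} (1992), 239--244.

\bibitem{Stoll2} M.~Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?}, arXiv:2611.14014.

\bibitem{Tsujii} M.~Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 925--933.

\bibitem{Verdier} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

\end{document}
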